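\documentclass[prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tev}{\text{TeV}}
\newcommand{\gev}{\text{GeV}}
\newcommand{\erfc}{\operatorname{erfc}}

\begin{document}

\title{Stable neutrino dark matter from a chiral fourth generation after the Higgs discovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the right-handed neutrino of a chiral 4th generation can make up all of the dark matter without conflict with the Higgs data.
We consider every anomaly-free $U(1)$ on four generations that acts as baryon number on the first three and is broken by the Majorana mass of this neutrino.
The 4th generation can be made massive without electroweak symmetry breaking if and only if its lepton charge is $3/(2n)$, with $n$ a nonzero integer.
This excludes the earlier proposal $B-4L_4$, whatever matter or forces are added to it, as long as its residual symmetry is kept.
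For the allowed charges we generate the masses with a confining sector, and the same condition makes the dark matter exactly stable.
Two minimal models follow.
In both, a neutrino of about $2$ TeV has the observed relic density and satisfies the direct detection and collider bounds, with no Higgs triplet.
\end{abstract}

\maketitle

\section{Introduction}

Dark matter (DM) calls for a neutral and stable particle that the standard model (SM) does not contain.
A 4th generation (4G) of fermions brings a heavy neutrino with it, which is an obvious candidate.

Lee, Liu and Soni \cite{LLS} proposed a way to realize this idea.
They gauged $B-4L_4$, which is anomaly-free with four generations, and used a Higgs triplet to make the lightest 4G neutrino mostly right-handed.
This Majorana particle annihilates through the $Z'$ resonance.
It escapes direct detection because its coupling to the $Z'$ is axial while that of the quarks is vectorial.

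A year later, the Higgs data ruled out a 4G that gets its mass from the SM Higgs \cite{Higgs4G}.
The other 4G neutrino candidates that we know of also rely on electroweak (EW) masses, and they supply only a small fraction of the DM \cite{Zhou,Borah,LeeSoni}.
The usual conclusion today is that new fermions have to be vector-like \cite{Buras}.
Models of gauged baryon number have accordingly replaced the 4G by vector-like fermions \cite{FW11,DFW}, among which there can be a viable Majorana DM candidate \cite{FGLMP}.

There is a loophole.
Razamat and Tong showed that strong dynamics can give mass to a chiral generation without breaking the SM gauge group \cite{RT}.
Ref.~\cite{flow} used this to flow from four generations to three, and Ref.~\cite{WWY} recently remarked that such a generation would escape the Higgs bound.
These works do not treat a 4G that cancels the anomaly of a gauged baryon number.
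Such a 4G is anomalous by itself, so it cannot simply be removed from the spectrum.

In this paper, we find the necessary and sufficient condition for this kind of 4G to acquire EW-symmetric masses, and we show that the condition makes its neutrino exactly stable.
We then construct two models that pass the present constraints.
To our knowledge, they are the first in which the neutrino of a chiral 4G is all of the DM and the Higgs couplings are those of the SM.
The confinement mechanism is taken from Ref.~\cite{RT} and the annihilation mechanism from Ref.~\cite{LLS}.
The classification of the charges and the models built on it are new.

Section \ref{sec:constraints} describes the constraints, including an obstruction to repairing $B-4L_4$.
Section \ref{sec:approach} gives the classification and the models, Section \ref{sec:pheno} discusses their phenomenology, and Section \ref{sec:summary} is a summary.
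The relic density is derived in Appendix \ref{sec:relic}.

\section{Constraints on the 4th-generation neutrino dark matter candidate}
\label{sec:constraints}

The most severe constraint now comes from the partners of the neutrino.
Heavy color-triplet fermions with mass matrix ${\cal M}$ contribute to the $gg\to h$ amplitude, in units of a heavy top quark, the amount \cite{LET}
\be
\delta\kappa_g=\frac{\partial\ln|\det{\cal M}|}{\partial\ln v_H},\qquad v_H=246~\gev .
\label{eq:LET}
\ee
Two 4G quarks with masses proportional to $v_H$ give $\delta\kappa_g=2$, which multiplies the rate by about nine.
More Higgs doublets can cancel this contribution \cite{wrongsign}.
However, perturbative unitarity limits EW quark masses to about $550$ GeV \cite{CFH}, while the searches at the Large Hadron Collider (LHC) reach well beyond $1$ TeV \cite{VLQ}.
We therefore require the 4G to stay massive as $v_H\to0$.

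This requirement restricts how a new gauge symmetry $U(1)_X$ can be broken.
Suppose that $X$ equals baryon number on the three known generations, that the Higgs doublet is neutral, and that a transformation $e^{i\alpha X}$ is left unbroken.
Switch off EW symmetry breaking.
By our requirement, the twelve doublets of the known generations are then the only massless fermions charged under $SU(2)_L$, and the other states charged under it lie above a gap.

Consider an $SU(2)_L$ instanton much larger than the inverse gap.
It is a weak and slowly varying background for the heavy states, however strongly they interact among themselves.
They therefore only renormalize local gauge-invariant operators, and the zero modes are those of the twelve light doublets.
The instanton generates a nonzero amplitude $(QQQL)^3$, which carries $X=3$.
An unbroken gauge transformation must leave this amplitude invariant, so
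\be
e^{3i\alpha}=1 .
\label{eq:match}
\ee
This is the standard matching argument for discrete anomalies \cite{discrete}.
A topological sector cannot absorb an anomaly of this type either \cite{CO}.

In the $B-4L_4$ model, the singlet and the triplet have charges of magnitude $8$.
Thus $\alpha=2\pi/8$ is unbroken, and Eq.~(\ref{eq:match}) fails.
No additional sector that respects this residual symmetry, weakly or strongly coupled, can make the 4G massive at $v_H=0$.

One may break the symmetry further with other scalars.
Equation (\ref{eq:match}) and the Majorana mass then require $e^{3i\alpha}=e^{8i\alpha}=1$, and hence $e^{i\alpha}=1$.
The 4G neutrino has an integer charge, so nothing in $B-4L_4$ is left to prevent its decay into SM leptons.
If the gauge symmetry is to protect the DM, the charges have to change.

\section{Our approach}
\label{sec:approach}

We keep three features of Ref.~\cite{LLS}.
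(i) The four generations, with their right-handed neutrinos, are free of anomalies by themselves.
(ii) On the first three generations $X$ is baryon number, so the $Z'$ is leptophobic and the ordinary seesaw is untouched.
(iii) All condensates that break $U(1)_X$ carry multiples of the charge of a singlet $S$, which gives the 4G right-handed neutrino its Majorana mass.
All fermions are written as left-handed fields.

\subsection{New gauge symmetry}

Let $(q,u,d,l,e,\nu)$ be the charges of $(Q_4,U_4^c,D_4^c,L_4,E_4^c,N_4^c)$.
Including the first three generations, the mixed anomaly conditions are
\begin{align}
[SU(3)_C]^2\text{-}U(1)_X &:\quad 2q+u+d=0, \nonumber\\
[SU(2)_L]^2\text{-}U(1)_X &:\quad 3q+l=-3, \nonumber\\
[U(1)_Y]^2\text{-}U(1)_X &:\quad q+8u+2d+3l+6e=9, \\
[\text{gravity}]^2\text{-}U(1)_X &:\quad 6q+3u+3d+2l+e+\nu=0, \nonumber\\
U(1)_Y\text{-}[U(1)_X]^2 &:\quad q^2-2u^2+d^2-l^2+e^2=0. \nonumber
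\end{align}
The four linear conditions give $u=-q-t$, $d=-q+t$, $e=-l+t$ and $\nu=-l-t$ for some $t$.
The last one becomes $-2t(3q+l)=6t=0$.
Thus $X$ is vectorial, the cubic anomaly vanishes, and the general solution is
\be
X=B_{\rm SM}+aB_4+bL_4,\qquad a+b=-3 .
\label{eq:X}
\ee
The choice $(a,b)=(1,-4)$ is $B-4L_4$, and $(-3,0)$ is the sequential family of Ref.~\cite{FW10}.

The coupling $SN_4^cN_4^c$ fixes $X[S]=2b\neq0$, which leaves $\alpha=\pi/b$ unbroken.
Equation (\ref{eq:match}) then requires
\be
b=\frac{3}{2n},\qquad a=-3-\frac{3}{2n},\qquad n=\pm1,\pm2,\dots
\label{eq:main}
\ee
This is the necessary condition; $B-4L_4$ would correspond to $n=-3/8$.
The unbroken group is generated by $\omega=\exp(2\pi i nX/3)$, and it has three consequences.

First, $\omega^9=\exp(6\pi i nX)$ equals $+1$ on every SM field.
On the 4G leptons it equals $e^{\pm9\pi i}=-1$.
On the 4G quarks, whose charge is $-1-1/(2n)$, it equals $e^{\mp 3\pi i}=-1$.
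Hence $\omega^9$ is a gauged 4G parity, and the lightest odd particle is exactly stable.
Such a parity was obtained in Ref.~\cite{LeeSoni} by choosing a suitable scalar charge, while here it follows from the consistency with the Higgs data.
For comparison, the remnant of $B-4L_4$ allows the neutrino to decay, although very slowly, into four baryons and an odd number of leptons.

Second, $\omega^2$ is trivial on leptons and mesons and multiplies the proton by $e^{4\pi i n/3}$.
It forbids proton decay if and only if $n$ is not a multiple of $3$.

Third, consider the decay of a 4G quark into SM particles and 4G neutrinos.
The number of 4G neutrinos must be odd, and the SM particles have baryon number $1/3+k$ with $k$ an integer.
Conservation of $\omega$ requires $a/3-1/3-k-b\in2b\,\mathbb Z$.
Multiplying by $n$ gives $4n/3+2+kn\in3\,\mathbb Z$.
This forces $n=3m$, and then $4m+2\in3\,\mathbb Z$.
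The decay is therefore allowed if and only if
\be
n\equiv3 \pmod 9 .
\label{eq:decay}
\ee
In particular, the symmetry cannot both protect the proton and allow this decay.

\subsection{Masses of the 4th generation}
\label{sec:mass}

We now show that Eq.~(\ref{eq:main}) is also sufficient.
We use supersymmetry (SUSY) to control the strong dynamics, and we need one exact result \cite{Seiberg}.
An $SU(2)$ gauge theory with six doublet chiral superfields $\Psi$ confines at a scale $\Lambda$.
Its low-energy fields are the fifteen mesons $\Psi\Psi$, with a superpotential proportional to their Pfaffian and a smooth K\"ahler potential at the origin.
The $SU(6)$ flavor symmetry is unbroken there.

Following Ref.~\cite{RT}, we embed the SM gauge group in this $SU(6)$ and call the confining group $SU(2)_s$.
(Composite generations of this kind go back to Ref.~\cite{NS}.)
We add the elementary fields of Table \ref{tab:fields}, whose $X$ charges depend on a parameter $x$.
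We also have the two Higgs doublets $H_{u,d}$ with $X=0$, and a partner $\bar S$ of $S$ with the opposite charge.

\begin{table}[tb]
\begin{tabular}{cccc|ccc}
\hline\hline
Elementary & $SU(2)_s$ & SM & $X$ & Composite & SM & $X$\\
\hline
$\Psi_3$ & $2$ & $(\bar3,1,1/3)$ & $x/6$ & $\bar Q\sim\Psi_3\Psi_2$ & $(\bar3,2,-1/6)$ & $-x/3$\\
$\Psi_2$ & $2$ & $(1,2,-1/2)$ & $-x/2$ & $\bar U\sim\Psi_3\Psi_3$ & $(3,1,2/3)$ & $x/3$\\
$\Psi_1$ & $2$ & $(1,1,0)$ & $x/2$ & $\bar E\sim\Psi_2\Psi_2$ & $(1,1,-1)$ & $-x$\\
$F_3$ & $1$ & $(3,1,-1/3)$ & $-2x/3$ & $\bar F_3\sim\Psi_3\Psi_1$ & $(\bar3,1,1/3)$ & $2x/3$\\
$F_2$ & $1$ & $(1,2,1/2)$ & $0$ & $\bar F_2\sim\Psi_2\Psi_1$ & $(1,2,-1/2)$ & $0$\\
$\bar D$ & $1$ & $(3,1,-1/3)$ & $x/3$ & & & \\
$\bar L$ & $1$ & $(1,2,1/2)$ & $x$ & & & \\
$\bar N$ & $1$ & $(1,1,0)$ & $-x$ & & & \\
\hline\hline
\end{tabular}
\caption{The additional chiral superfields and the mesons that they form.}
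\label{tab:fields}
\end{table}

The elementary fields in the table are vector-like under the SM.
The two components of $\Psi_3$ are conjugate to $F_3$ and $\bar D$, and those of $\Psi_2$ to $F_2$ and $\bar L$.
The fundamental theory thus has a net number of four chiral generations.

The added sector is also anomaly-free.
Both $Y$ and $X$ are traceless on the six doublets, so the $[SU(2)_s]^2$-$U(1)$ anomalies vanish.
For any generator $T$ of $SU(6)$ we have ${\rm Tr}_{15}T^3=2\,{\rm Tr}_6T^3$ and ${\rm Tr}\,T=0$, so the $\Psi$'s have the same anomalies as the mesons.
The mesons $\bar F_{3,2}$ cancel $F_{3,2}$.
The remaining fields $(\bar Q,\bar U,\bar D,\bar L,\bar E,\bar N)$ are the conjugate of one generation with $X=x(B-L)$, which has no anomaly.
The numbers of $SU(2)_s$ and $SU(2)_L$ doublets are $6$ and $22$, so there is no global anomaly.

Given $n$, choose integers $k_q$ and $k_l$ with
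\be
3k_q+k_l=n,\qquad\text{and set}\qquad x=a+6bk_q .
\ee
Then $X[Q_4\bar Q]=(a-x)/3=-2bk_q$.
Since $2bn=3$, we also have $X[L_4\bar L]=b+x=-2bk_l$.
The following superpotential is therefore gauge invariant:
\begin{align}
W={}&F_3(\Psi_3\Psi_1)+F_2(\Psi_2\Psi_1)
+S^{k_q}Q_4(\Psi_3\Psi_2)+S^{-k_q}\left[U_4^c(\Psi_3\Psi_3)+D_4^c\bar D\right]\nonumber\\
&+S^{k_l}L_4\bar L+S^{-k_l}\left[E_4^c(\Psi_2\Psi_2)+N_4^c\bar N\right]
+SN_4^cN_4^c+S^{-2k_l-1}\bar N\bar N .
\label{eq:W}
\end{align}
Coefficients are implied, and $S^{-k}$ stands for $\bar S^k$ when $k>0$.
We add the usual Yukawa couplings of the four generations and the mass terms $H_uH_d$ and $S\bar S$.
Other allowed terms are taken to be small, which is stable under renormalization.

We choose the couplings so that Eq.~(\ref{eq:W}) is a small perturbation at $\Lambda$.
Below $\Lambda$, each bilinear $(\Psi\Psi)$ becomes a meson times a constant $f$ of order $\Lambda$.
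The first two terms make $F_{3,2}$ and $\bar F_{3,2}$ heavy.
Every term of the Pfaffian contains one $\bar F$, so the Pfaffian drops out when they are integrated out.
Once $S$ and $\bar S$ have vacuum expectation values, the remaining terms give every 4G field a mass that does not involve $v_H$.

We take SUSY breaking to be communicated below $\Lambda$, at a soft scale $\tilde m\ll\Lambda$, so that it is an ordinary perturbation of the meson theory.
The pair $S,\bar S$ breaks $U(1)_X$ through its soft terms and $D$-term, in the way that $H_{u,d}$ break the EW symmetry.
Apart from these two pairs, the fields appear at least quadratically in each term of the superpotential.
With sufficiently large positive soft masses, the point where they vanish is a local minimum, and $\omega$ is unbroken there.
This establishes sufficiency for every $n$.

A nonrenormalizable term $S\Phi_4(\Psi\Psi)$ need not give a small mass.
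It can be generated by a vector-like pair $\Phi',\bar\Phi'$ with
\be
W=M\Phi'\bar\Phi'+\lambda\,\Phi'(\Psi\Psi)+y\,S\Phi_4\bar\Phi' .
\ee
The field $\Phi'$ pairs up with one combination of $\bar\Phi'$ and the meson.
The orthogonal combination couples to $S\Phi_4$ with strength $y\lambda f/\sqrt{M^2+\lambda^2f^2}$, which can be as large as $y$.
Such pairs change neither the anomalies nor the number of generations.

\subsection{Right-handed neutrino dark matter candidate}

We call a model minimal if each term of Eq.~(\ref{eq:W}) has at most one power of $S$ or $\bar S$.
This means $k_q\in\{0,\pm1\}$ and $k_l\in\{0,-1\}$, or $n=-1,2,\pm3,-4$.
For $k_q\neq0$ the 4G quark masses are tied to the $U(1)_X$ scale.
These quarks would be produced along with the DM, so we require that they can decay.
Equation (\ref{eq:decay}) then leaves two models:
\begin{align}
\text{Model A }(n=-1)&:\quad X=B_{\rm SM}-\tfrac32B_4-\tfrac32L_4,\qquad (k_q,k_l,x)=(0,-1,-\tfrac32),\\
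\text{Model B }(n=3)&:\quad X=B_{\rm SM}-\tfrac72B_4+\tfrac12L_4,\qquad (k_q,k_l,x)=(1,0,-\tfrac12).
\end{align}

In Model A, the 4G leptons get their masses from $S$, and the proton is exactly stable.
The lightest 4G quark is stable too, but its mass is $U(1)_X$ invariant and we take it to be at least $\tilde m$.
The fermions at the TeV scale are then those of Ref.~\cite{DFW}.
That model can thus be the low-energy limit of four chiral generations.

In Model B, the 4G quarks get their masses from $S$.
(Quarks whose two chiralities differ by one unit of baryon number appear in Refs.~\cite{FW11,DFW}.)
To let them decay, we add a vector-like pair $\Delta,\bar\Delta$, where $\Delta$ is a $(\bar3,1,1/3)$ with $X=2/3$:
\be
W=\eta\,N_4^c\bar D\Delta+\eta'\Delta\,u^cd^c+M_\Delta\Delta\bar\Delta .
\label{eq:Delta}
\ee
Here the gauge symmetry does not protect the proton.
We forbid its decay by imposing $R$-parity and the lepton parity of the three light generations, both of which our superpotential respects.
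The stability of the DM does not depend on them.

In both models, the neutral mass matrix in the basis $(\nu_4,\bar\nu,N_4^c,\bar N)$, with $\bar\nu$ the neutral component of $\bar L$, is
\be
{\cal M}_\nu=\begin{pmatrix}0&m_L&m_D&0\\ m_L&0&0&0\\ m_D&0&M_N&\mu\\ 0&0&\mu&M_{\bar N}\end{pmatrix},
\ee
where only $m_D$ is proportional to $v_H$.
The entry $m_L$ makes the left-handed neutrino heavy, which was the role of the triplet in Ref.~\cite{LLS}.
For $M_N<m_L,M_{\bar N}$ and small $m_D$ and $\mu$, the lightest state $\chi$ is predominantly the 4G right-handed neutrino.
We take it to be the lightest odd particle.

The first two rows of ${\cal M}_\nu$ give the doublet components of $\chi$ as $-m_D(m_\chi,m_L)/(m_L^2-m_\chi^2)$.
The difference of their squares determines the coupling to the $Z$, and the third row gives the mass shift.
To leading order, the $Z$ coupling relative to that of an active neutrino has magnitude $\theta^2$, where
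\be
\theta^2=\frac{m_D^2}{m_L^2-m_\chi^2},\qquad m_\chi=M_N(1-\theta^2).
\label{eq:theta}
\ee

\section{Discussion on the 4th-generation neutrino dark matter}
\label{sec:pheno}

For definiteness, we take $\Lambda\sim10^9$ GeV and $\tilde m\sim100$ TeV.
One Higgs doublet $H$ and one combination of $S$ and $\bar S^*$ are tuned to be light.
We denote the latter by $(v_S+\phi)/\sqrt2$, so that $M_{Z'}=2|b|gv_S$, with $g$ the $U(1)_X$ coupling.
Our benchmark for both models is
\be
v_S=10~\tev,\quad M_{Z'}=4~\tev,\quad m_\chi\simeq1.9~\tev,\quad m_\phi=3~\tev,\quad m_D=5~\gev .
\label{eq:bench}
\ee
This gives $g=0.13$ in Model A and $g=0.40$ in Model B.
The other 4G fermions are near $3$ TeV, except for the quarks of Model A, and their couplings to the light singlet are about $0.4$ or zero.

We assume that the highest temperature after inflation is about $1$ TeV, and that the SUSY-breaking sector leaves no relic.
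This temperature is far above that of DM freeze-out, $T_f\simeq70$ GeV.
The pair production of superpartners, and of the stable quarks of Model A, is suppressed by $e^{-2\tilde m/T}\sim e^{-200}$.

\emph{Higgs couplings.}
Each charged 4G fermion has a mass matrix of the form
\be
{\cal M}=\begin{pmatrix}y_Hv_H/\sqrt2&m_1\\ m_2&\bar y_Hv_H/\sqrt2\end{pmatrix},
\qquad
\frac{\partial\ln|\det{\cal M}|}{\partial\ln v_H}\simeq-\frac{y_H\bar y_Hv_H^2}{m_1m_2}.
\ee
Here $y_H$ is the usual 4G Yukawa coupling, and $\bar y_H$ is a possible coupling among the barred fields.
Our superpotential has $\bar y_H=0$, so the leading contributions to $gg\to h$ and $h\to\gamma\gamma$ vanish for any $y_H$.
Even for $|y_H|=|\bar y_H|=1$, the two quarks give $|\delta\kappa_g|<0.014$, instead of $2$.
The oblique corrections also decouple as $v_H^2/m_{1,2}^2$.

\emph{Relic density.}
Appendix \ref{sec:relic} gives, for annihilation through the $Z'$ pole,
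\be
\Omega_\chi h^2\simeq\frac{7.7\times10^{-3}}{w\,\erfc\sqrt w}\left(\frac{v_S}{10~\tev}\right)^2,
\qquad w=\frac{m_\chi}{T_f}\left(1-\frac{4m_\chi^2}{M_{Z'}^2}\right),
\label{eq:omega}
\ee
with $m_\chi/T_f\simeq26$.
The result depends on $g$ and $n$ only through $v_S$ and $w$.
The benchmark has $w=2.5$ and $w\,\erfc\sqrt w=0.063$, which gives the observed value $\Omega_\chi h^2=0.12$ \cite{Planck}.
The denominator of Eq.~(\ref{eq:omega}) cannot exceed $0.166$, its value at $w=0.71$.
Annihilation through the pole therefore requires
\be
v_S\lesssim16~\tev .
\ee
This bounds the masses of the 4G leptons in Model A and of the 4G quarks in Model B by about $11y$ TeV, where $y$ is their coupling to the singlet.

The heavier odd states must decay before freeze-out.
The leptons do so through their mixing with $\chi$.
In Model B we take the lightest 4G quark to be the down-type singlet, which decays to $\chi\bar u\bar d$ through Eq.~(\ref{eq:Delta}).
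The rate has the same form as that of muon decay, with a color factor of $2$:
\be
\Gamma=\frac{2|\eta\eta'|^2m_{d_4}^5}{6144\pi^3M_\Delta^4}\left(1-8r+8r^3-r^4-12r^2\ln r\right),\qquad r=\frac{m_\chi^2}{m_{d_4}^2}.
\ee
For a scalar mass $M_\Delta=100$ TeV, this is $1\times10^{-9}|\eta\eta'|^2$ GeV.
The Hubble rate at $T_f$ is $7\times10^{-15}$ GeV, so $|\eta\eta'|\gtrsim0.1$ is ample.

\emph{Direct detection.}
As in Ref.~\cite{LLS}, $Z'$ exchange is suppressed by the halo velocity $v\sim10^{-3}$.
Its cross section is of order $m_p^2v^2/(16\pi b^2v_S^4)<10^{-50}~\text{cm}^2$.
The $Z$ gives a spin-dependent cross section of order $10^{-38}\theta^4~\text{cm}^2$, which is negligible since $\theta^2=5\times10^{-6}$.

Scalar exchange is not velocity suppressed.
A portal term $\lambda_{HS}|H|^2|S|^2$ shifts the singlet by $\phi=-\lambda_{HS}v_Hv_Sh/m_\phi^2$ in the presence of a Higgs field $h$.
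Using $M_N\propto v_S$ and Eq.~(\ref{eq:theta}), we find
\be
\sigma^{SI}_{\chi-\text{nucleon}}=\frac{m_p^4m_\chi^2}{\pi}
\left[\frac{f_h}{m_h^2}\left(\frac{\lambda_{HS}}{m_\phi^2}+\frac{2\theta^2}{v_H^2}\right)-\frac{f_\phi}{v_S^2m_\phi^2}\right]^2 .
\ee
Here $f_h\simeq0.3$ is the Higgs-nucleon form factor.
Each heavy Dirac triplet with mass proportional to $v_S$ adds $2/27$ of the gluonic fraction of the nucleon mass to $f_\phi$ \cite{SVZ}.
Thus $f_\phi=0$ in Model A and $f_\phi\simeq0.27$ in Model B.

At the benchmark, the three terms taken separately give $1.6\times10^{-45}\lambda_{HS}^2$, $3\times10^{-51}$ and at most $3\times10^{-53}~\text{cm}^2$.
The LZ limit at this mass is weaker than $10^{-47}~\text{cm}^2$ \cite{LZ}, so $|\lambda_{HS}|\lesssim0.07$ is enough.
The portal is a free parameter in Ref.~\cite{FGLMP}, but here it vanishes at tree level, up to kinetic mixing.
This is because $H$ has no $X$ charge and no superpotential coupling to $S$.
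Loops of 4G fermions between $\tilde m$ and $3$ TeV induce $|\lambda_{HS}|$ of order $0.1\,y_H^2$.
For $y_H\lesssim0.3$, the cross section is then of order $10^{-49}~\text{cm}^2$ or smaller.

\emph{Collider searches.}
The $Z'$ couples to the SM quarks with $g_q=g/3$, which is $0.044$ in Model A and $0.13$ in Model B.
CMS excludes a mediator with $g_q=0.25$ and a quark branching ratio of about one half only up to $2.8$ TeV \cite{CMS}.
At $4$ TeV, our dijet rate is at most about half of the rate of that mediator.
A kinetic mixing of loop size, $|\epsilon|\lesssim10^{-2}$, keeps the dilepton branching ratio below $10^{-3}$.
Fermions of $3$ TeV are beyond the present pair-production searches.
At higher energies, Model B predicts 4G quarks that decay to jets and missing momentum.

We can now check the list of constraints.
(1) The Higgs couplings and the invisible $Z$ width are those of the SM.
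(2) The 4G fermions are heavy enough, with perturbative Yukawa couplings.
(3) The DM is stabilized by a gauge symmetry.
(4) It accounts for the whole relic density.
(5) The direct detection and dijet limits are satisfied.

\section{Summary and Outlook}
\label{sec:summary}

We studied four-generation models with a $U(1)$ that acts as baryon number on the SM and is broken by the Majorana mass of the 4G neutrino.
Their 4G can be massive without EW symmetry breaking exactly when its lepton charge is $3/(2n)$.
The charge $B-4L_4$ fails this condition.
Every charge that satisfies it leaves a gauged 4G parity.
In the two minimal models, the 4G right-handed neutrino is a viable candidate for all of the DM.

The price is a confining sector, which we can control only with SUSY, and below whose scale the 4G behaves as a vector-like generation.
The DM mass still has to lie close to $M_{Z'}/2$, about $5\%$ below it at our benchmark.
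We have also assumed a low reheating temperature, and we have not addressed baryogenesis or distant minima of the scalar potential.
Either the 4G leptons or the 4G quarks are tied to a scale below about $16$ TeV, which gives future colliders a definite target.

\appendix

\section{Relic density of the 4th-generation neutrino dark matter candidate}
\label{sec:relic}

Neglecting the small mixings, the relevant couplings are
\be
{\cal L}=gZ'_\mu\left[\frac13\sum_q\bar q\gamma^\mu q+\frac b2\,\bar\chi\gamma^\mu\gamma_5\chi\right],
\ee
where the sum runs over the six SM quarks, which we treat as massless.
With $\beta^2=1-4m_\chi^2/M_{Z'}^2$, the partial widths are
\be
\Gamma_{q}=\frac{g^2M_{Z'}}{6\pi},\qquad \Gamma_{\chi}=\frac{b^2g^2M_{Z'}}{24\pi}\beta^3 .
\ee
At the benchmark $\Gamma_\chi/\Gamma_q<0.02$, so the total width is $\Gamma\simeq\Gamma_q$.
The annihilation cross section, summed over quarks, is
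\be
\sigma v=\frac{b^2g^4}{3\pi}\,\frac{s\,\beta_s^2}{(s-M_{Z'}^2)^2+M_{Z'}^2\Gamma^2},\qquad
\beta_s^2=1-\frac{4m_\chi^2}{s},\quad v=2\beta_s .
\ee
For $|b|=4$ and $g=g_X/2$, this agrees with Ref.~\cite{LLS}.

The channels $Z'Z'$, $Z'\phi$ and $\phi\phi$ are closed, and $\phi$ is far from resonance.
Coannihilation is suppressed by $e^{-(3~\tev-m_\chi)/T_f}\sim e^{-15}$.
The momentum exchange rate with the plasma is of order $T^6/(16b^2v_S^4m_\chi)$.
It exceeds the Hubble rate at $T_f$ by several orders of magnitude, so $\chi$ is in kinetic equilibrium.

We use the standard treatment of annihilation near a pole \cite{relic}.
With $z=m_\chi/T$,
\be
\Omega_\chi h^2=\frac{1.07\times10^9~\gev^{-1}}{J\sqrt{g_*}M_{\rm Pl}},\qquad
J=\int_{z_f}^\infty\frac{dz}{z^2}\,\langle\sigma v\rangle,\qquad
\langle\sigma v\rangle=\frac{z^{3/2}}{2\sqrt\pi}\int_0^\infty dv\,v^2e^{-zv^2/4}\,\sigma v .
\ee
Integrating over $z$ first gives
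\be
J=2\int d\beta_s^2\;\sigma v\;\erfc\!\left(\beta_s\sqrt{z_f}\right).
\ee
For $\Gamma/M_{Z'}\ll\beta^2\ll1$, we replace the Breit-Wigner factor by $\pi\delta(s-M_{Z'}^2)/(M_{Z'}\Gamma)$ and use $ds\simeq M_{Z'}^2\,d\beta_s^2$.
Then
\be
J=\frac{2b^2g^4\beta^2}{3M_{Z'}\Gamma}\,\erfc\!\left(\beta\sqrt{z_f}\right)
=\frac{\pi}{z_fv_S^2}\;w\,\erfc\sqrt w ,\qquad w=z_f\beta^2 ,
\ee
where the last step uses $M_{Z'}^2=4b^2g^2v_S^2$.

The freeze-out point is fixed by
\be
z_f=\ln\frac{0.076\,M_{\rm Pl}\,m_\chi\langle\sigma v\rangle}{\sqrt{g_*z_f}},\qquad
\langle\sigma v\rangle_{z_f}=-z_f^2\frac{dJ}{dz_f}=\frac{\sqrt\pi\,w^{3/2}e^{-w}}{v_S^2}.
\ee
We take $g_*=90$ and $M_{\rm Pl}=1.22\times10^{19}$ GeV.
At the benchmark, $\langle\sigma v\rangle=5.8\times10^{-9}~\gev^{-2}$ and $z_f=26$, which gives Eq.~(\ref{eq:omega}).

The neglected terms are of relative order $\beta^2$, $1/z_f$ and $\Gamma/(M_{Z'}\beta^2)$, each at most $0.1$ at the benchmark.
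We therefore expect an accuracy of about $20\%$.
An error of this size is compensated by a shift of $0.25$ in $w$, or $0.5\%$ in $m_\chi$, so it does not affect the existence of the solution.

\begin{thebibliography}{99}
\bibitem{LLS} H.-S.~Lee, Z.~Liu and A.~Soni, Phys. Lett. B {\bf 704}, 30 (2011) [arXiv:1105.3490].
\bibitem{Higgs4G} A.~Djouadi and A.~Lenz, Phys. Lett. B {\bf 715}, 310 (2012); E.~Kuflik, Y.~Nir and T.~Volansky, arXiv:1204.1975; O.~Eberhardt {\it et al.}, Phys. Rev. Lett. {\bf 109}, 241802 (2012).
\bibitem{Zhou} Y.-F.~Zhou, Phys. Rev. D {\bf 85}, 053005 (2012) [arXiv:1110.2930].
\bibitem{Borah} D.~Borah, Phys. Rev. D {\bf 85}, 015006 (2012) [arXiv:1109.3363].
\bibitem{LeeSoni} H.-S.~Lee and A.~Soni, arXiv:1206.6110.
\bibitem{Buras} A.~J.~Buras, arXiv:2601.03722.
\bibitem{FW11} P.~Fileviez P\'erez and M.~B.~Wise, JHEP {\bf 08}, 068 (2011).
\bibitem{DFW} M.~Duerr, P.~Fileviez P\'erez and M.~B.~Wise, Phys. Rev. Lett. {\bf 110}, 231801 (2013) [arXiv:1304.0576].
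\bibitem{FGLMP} P.~Fileviez P\'erez, E.~Golias, R.-H.~Li, C.~Murgui and A.~D.~Plascencia, arXiv:1904.01017.
\bibitem{RT} S.~S.~Razamat and D.~Tong, Phys. Rev. X {\bf 11}, 011063 (2021).
\bibitem{flow} S.~Ramos-S\'anchez, M.~Ratz, Y.~Shirman, S.~Shukla and M.~Waterbury, arXiv:2109.01681.
\bibitem{WWY} Z.~Wan, J.~Wang and S.-T.~Yau, arXiv:2605.26202.
\bibitem{LET} J.~Ellis, M.~K.~Gaillard and D.~V.~Nanopoulos, Nucl. Phys. B {\bf 106}, 292 (1976); M.~A.~Shifman, A.~I.~Vainshtein, M.~B.~Voloshin and V.~I.~Zakharov, Sov. J. Nucl. Phys. {\bf 30}, 711 (1979).
\bibitem{wrongsign} D.~Das, A.~Kundu and I.~Saha, Phys. Rev. D {\bf 97}, 011701 (2018).
\bibitem{CFH} M.~S.~Chanowitz, M.~A.~Furman and I.~Hinchliffe, Nucl. Phys. B {\bf 153}, 402 (1979).
\bibitem{VLQ} CMS Collaboration, arXiv:2405.17605.
\bibitem{discrete} L.~E.~Ib\'a\~nez and G.~G.~Ross, Phys. Lett. B {\bf 260}, 291 (1991); J.~Preskill, S.~P.~Trivedi, F.~Wilczek and M.~B.~Wise, Nucl. Phys. B {\bf 363}, 207 (1991); C.~Cs\'aki and H.~Murayama, Nucl. Phys. B {\bf 515}, 114 (1998).
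\bibitem{CO} C.~C\'ordova and K.~Ohmori, arXiv:1912.13069.
\bibitem{FW10} P.~Fileviez P\'erez and M.~B.~Wise, Phys. Rev. D {\bf 82}, 011901 (2010).
\bibitem{Seiberg} N.~Seiberg, Phys. Rev. D {\bf 49}, 6857 (1994).
\bibitem{NS} A.~E.~Nelson and M.~J.~Strassler, Phys. Rev. D {\bf 56}, 4226 (1997).
\bibitem{Planck} Planck Collaboration, Astron. Astrophys. {\bf 641}, A6 (2020).
\bibitem{SVZ} M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Phys. Lett. B {\bf 78}, 443 (1978).
\bibitem{LZ} LZ Collaboration, arXiv:2410.17036.
\bibitem{CMS} CMS Collaboration, JHEP {\bf 05}, 033 (2020) [arXiv:1911.03947].
\bibitem{relic} K.~Griest and D.~Seckel, Phys. Rev. D {\bf 43}, 3191 (1991); P.~Gondolo and G.~Gelmini, Nucl. Phys. B {\bf 360}, 145 (1991).
\end{thebibliography}

\end{document}
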